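\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\e{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Density of minimal surfaces without genericity]{Density of minimal surfaces for every metric with a nonvanishing Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that closed embedded minimal surfaces are dense in every closed orientable Riemannian three-manifold that has a nowhere vanishing Killing field. No genericity is assumed. In any dimension, the same holds for smooth embedded minimal hypersurfaces when a torus acts isometrically and locally freely with cohomogeneity two. In fact every invariant stationary varifold of codimension one that is tangent to the orbits is, after normalization, a limit of connected ones.
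\end{abstract}

\maketitle

\section{Introduction}

By the work of Marques and Neves \cite{mn} and Song \cite{song}, every closed Riemannian manifold of dimension between three and seven contains infinitely many closed embedded minimal hypersurfaces. Much less is known about where they lie. Irie, Marques and Neves \cite{imn} proved that their union is dense for a generic metric. Their argument changes the metric in order to reach a given open set, and so it leaves the following problem.

\medskip

{\bf Question}: \textit{Are the closed, smooth, embedded minimal hypersurfaces of a closed Riemannian manifold dense for every metric?}

\medskip

We do not answer this in general. We answer it for all metrics with a certain symmetry, which in dimension three is a single Killing field.

Suppose a torus $\T$ of dimension $n-1$ acts on $M^{n+1}$ with finite stabilizers. Call an $n$-varifold {\em vertical} if it is $\T$-invariant and is supported on hyperplanes that contain the tangent space of the orbit. We write $|\Sigma|$ for the varifold of a hypersurface $\Sigma$.

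\medskip

{\bf Main Theorem}: \textit{Let $(M^{n+1},g)$, $n\geq 2$, be a closed, connected, orientable Riemannian manifold on which an $(n-1)$-torus acts isometrically with finite stabilizers. For every stationary vertical varifold $V$ of mass one there are closed, connected, smooth, embedded minimal hypersurfaces $\Sigma_j$ in $(M,g)$ such that}
$$
\frac{|\Sigma_j|}{{\rm vol}(\Sigma_j)}\rightarrow V.
$$
\textit{One can take $V$ with weight proportional to $\varrho\, d{\rm vol}_g$, where $\varrho$ is the volume of the orbits. In particular, the union of the closed, smooth, embedded minimal hypersurfaces is dense in $M$.}

\medskip

{\bf Corollary}: \textit{If a closed orientable Riemannian three-manifold has a nowhere vanishing Killing field, then its closed embedded minimal surfaces are dense.}

\medskip

The Corollary covers every invariant metric on an orientable three-manifold with a fixed-point-free circle action, and every Sasakian three-manifold. If $\varrho$ is constant, the Main Theorem gives connected hypersurfaces that equidistribute individually. The dimension is unrestricted, and the hypersurfaces have no singular set.

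For generic metrics, the theorem of \cite{imn} has been refined to equidistribution on average by Marques, Neves and Song \cite{mns}, and to density of tangent planes in dimension three by Jiao and Zou \cite{jz}. Song and Zhou \cite{sz} found sequences that scar on stable hypersurfaces. De Rosa and Halavati \cite{dh} obtained equidistribution for a fixed metric, but for critical points of anisotropic perturbations of area. These results do not produce minimal hypersurfaces for our metrics, since a generic metric has no Killing fields. Nor does the Main Theorem follow by passing to the quotient. Embedded invariant hypersurfaces correspond to simple closed geodesics, which on a hyperbolic surface are nowhere dense \cite{bs}. Our hypersurfaces are not $\T$-invariant.

The main ingredients are the saddle towers of Karcher \cite{karcher} and their nondegeneracy, due to Cos\'in and Ros \cite{cr} (see P\'erez and Traizet \cite{pt}). The idea of inserting towers along orbits is not ours. It goes back to Traizet \cite{traizet} and Kapouleas \cite{kap}, and Chen and Traizet \cite{ct} glued saddle towers over balanced graphs in flat tori. Lifts of particular geodesic nets under the Hopf map were desingularized by Choe and Soret \cite{cs}, Kapouleas and Wiygul \cite{kw} and Ketover \cite{ketover}, following Pitts and Rubinstein \cite{pr}. What is added here is a supply of nondegenerate integer nets for an arbitrary metric, and a gluing theorem that applies to all of them.

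Here is an outline. The orbit space $B$ is a two-dimensional orbifold. We spread $V$ over short geodesic segments of $B$ in such a way that the forces at their endpoints cancel everywhere. The second variation of the total length is then a Fredholm operator. We have enough freedom in the spreading to reduce its kernel to the Killing fields of $B$, and this step takes the place of the bumpy metrics theorem. Discretizing, we obtain a geodesic net whose weights can be made rational, and then even integers. An edge of weight $m$ is replaced by $m$ nearby invariant minimal cylinders, and a vertex by a saddle tower with $N$ periods. For large $N$ this gives a compact family of embedded hypersurfaces that are minimal up to finitely many Lagrange multipliers. The member of largest area is minimal.

\section{Preliminaries}

We may assume that $\T$ acts effectively. Since $M$ is orientable, each stabilizer acts faithfully by rotations on the normal plane of its orbit. So $B=M/\T$ is a closed two-orbifold whose only singularities are finitely many cone points. Let $B_0$ be their complement and $\pi:M\to B$ the projection. The action is free over $B_0$. Near a cone point, smoothness always refers to the local cover.

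Let $g_B$ be the quotient metric. Let $\varrho$ be the volume of $\T$ in the metric pulled back by the orbit map; this is a smooth positive function. {\em Unless otherwise stated, $B$ carries the metric $\varrho^2g_B$.} The length of a curve is then the volume of its preimage, and geodesics lift to minimal hypersurfaces \cite{hl}.

The unit tangent bundle $SB$ is a closed manifold, with geodesic flow $\phi_t$. We regard $1$-varifolds on $B$ as measures on $SB$ invariant under $v\mapsto -v$. Pushing measures forward gives a homeomorphism from the vertical varifolds to the $1$-varifolds on $B$. It preserves the first variation along invariant vector fields. By averaging over $\T$, stationary varifolds correspond to stationary varifolds.

Let $\mathfrak k$ be the space of Killing fields of $B$, and $K$ the Gauss curvature. Fix $\delta>0$ with $9\delta^2\max |K|<1$. Geodesics of length at most $3\delta$ have no conjugate points, and they depend smoothly on their endpoints.

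We identify $(v,t)\in SB\times(0,2\delta)$ with the segment $\gamma$ of initial velocity $v$ and length $t$, and integrate with respect to Liouville measure times $dt$. This measure is invariant under the reversal $(v,t)\mapsto(-\phi_tv,t)$. For a vector field $\xi$ on $B$, let
$$
D_\gamma(\xi)=\langle \xi,\gamma'(t)\rangle-\langle\xi,\gamma'(0)\rangle
\qquad\text{and}\qquad Q_\gamma(\xi,\xi)
$$
be the differential and the Hessian of length as a function of the two endpoints. Thus $Q_\gamma(\xi,\xi)$ is the index form of the normal Jacobi field with boundary values $\xi^\perp$.

\medskip

{\bf Definition:} A {\em density} is a smooth, compactly supported, reversal invariant function $w$ on $SB\times(0,2\delta)$. Its {\em force} is the vector field
$$
F_w(x)=\int_{S_xB}\int v\, w(v,t)\,dt\,dv,
$$
and $w$ is {\em balanced} if $F_w=0$. If $w\geq0$, we put $V_w=\int|\gamma|\,w$.

\medskip

Reversal invariance gives $\int D_\gamma(\xi)\,w=-2\int_B\langle F_w,\xi\rangle$. In particular every force is $L^2$-orthogonal to $\mathfrak k$. Fix a nonzero density $w_0\geq 0$ that depends only on $t$. It is balanced. We call $w$ {\em positive} if $w\geq cw_0$ for some $c>0$. Define symmetric operators $G_w$, $H_w$ on vector fields by
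$$
\int_B\langle G_w\xi,\eta\rangle=\int D_\gamma(\xi)D_\gamma(\eta)\,w,\qquad
\int_B\langle H_w\xi,\eta\rangle=\int Q_\gamma(\xi,\eta)\,w .
$$
The density $D_\gamma(\xi)w$ has force $-\frac12G_w\xi$.

\begin{lemm}\label{fredholm}
If $w$ is positive, then $G_w$ and $H_w$ are Fredholm of index zero on $L^p$, $1\leq p\leq\infty$, and their kernels consist of smooth fields. Moreover $\ker G_w=\mathfrak k$. If $w$ is also balanced, then $\mathfrak k\subset\ker H_w$.
\end{lemm}

\begin{proof}
The terms in which $\xi$ and $\eta$ are evaluated at the same endpoint give multiplication by a smooth field of matrices. For $G_w$ this is a positive average of $v\otimes v$ over all directions. For $H_w$ it is a positive average of $v^\perp\otimes v^\perp$, by the choice of $\delta$. Both are positive definite. The remaining terms give an integral operator with smooth kernel, because $(v,t)\mapsto\exp_x(tv)$ is a local diffeomorphism. This proves the first sentence.

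If $G_w\xi=0$, then $\langle\xi,\phi_tv\rangle=\langle\xi,v\rangle$ for every $v$ and every $t$ in an open interval. Differentiating in $t$ shows that $\xi$ is Killing. Conversely, if $\xi\in\mathfrak k$ then $D_\gamma(\xi)=0$ for all $\gamma$. Moving the endpoints along $\eta$ gives
\begin{equation}\label{killing}
Q_\gamma(\xi,\eta)=-D_\gamma(\nabla_\eta\xi),
\end{equation}
whose integral against a balanced density is zero.
\end{proof}

\begin{lemm}\label{spread}
Let $V$ be a stationary $1$-varifold on $B$. There are densities $w_j\geq 0$ supported in $\{t\leq 1/j\}$, and positive densities $r_j$ supported in ${\rm supp}\,w_0$, such that $w_j+r_j$ is balanced, $V_{w_j}\to V$ and $\int r_j\to0$.
\end{lemm}

\begin{proof}
We first smooth $V$. Let $\beta_s(u)=s^{-2}\beta(u/s)$ be a smooth radial probability density supported in the disk of radius $s$ of each tangent plane. Let $\Pi_u$ be parallel transport from $x$ to $\exp_xu$. Put
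\begin{align*}
V_s(f)&=\iint f(\Pi_uv)\,\beta_s(u)\,du\,dV(v),\\
\xi_s(x)&=\int \Pi_u^{-1}\xi(\exp_xu)\,\beta_s(u)\,du .
\end{align*}
Move $x$ with velocity $v$, keeping $u$ parallel. Then $\exp_xu$ moves with velocity $\Pi_uv+O(|u|^2)$, where the error has $u$-derivative $O(|u|)$. The covariant derivative of $\Pi_u$ is $O(|u|)$. Integrating the $O(|u|^2)$ term by parts in $u$, we find
$$
\nabla_v\xi_s=\int\Pi_u^{-1}\nabla_{\Pi_uv}\xi\;\beta_s(u)\,du+O(s)\|\xi\|_\infty .
$$
Since $V$ has zero first variation along $\xi_s$, the first variation of $V_s$ has total mass $O(s)$.

The angular Fourier coefficients of $V_s$ are smooth on $B$, and only those of order $0$ and $\pm2$ enter the first variation. So we can mollify in the angle to obtain a smooth even function $\omega\geq0$ on $SB$, close to $V$ as a varifold, whose first variation is a vector field $Z$ with $\|Z\|_1=O(s)$.

Choose $0\leq\psi\in C_c^\infty(0,1)$ with $\int t\psi(t)\,dt=1$, and set
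$$
w(v,t)=\omega(\phi_{t/2}v)\,\sigma^{-2}\psi(t/\sigma).
$$
As $\sigma\to0$ we have $V_w\to\omega$. With $f(v)=\langle\xi,v\rangle$,
$$
\int D_\gamma(\xi)\,w=\iint f(v)\big(\omega(\phi_{-t/2}v)-\omega(\phi_{t/2}v)\big)\sigma^{-2}\psi(t/\sigma)\,dt\,dv ,
$$
so $-2F_w\to Z$ uniformly. We thus obtain $w_j$ with $V_{w_j}\to V$ and $\|F_{w_j}\|_1\to0$.

It remains to cancel the force. By Lemma \ref{fredholm} we can solve $G_{w_0}\xi=2F_{w_j}$ with $\xi$ smooth and $\|\xi\|_1\to0$. The density $r'=D_\gamma(\xi)w_0$ has force $-F_{w_j}$. Choose a smooth function $u>|\xi|$ with $\|u\|_1\to0$, and put
$$
r''=\big(u(\gamma(0))+u(\gamma(t))\big)w_0\geq|r'|.
$$
The term $u(\gamma(0))$ does not contribute to the force of $r''$, and the other term contributes through a smooth kernel. Hence $\|F_{r''}\|_\infty\leq C\|u\|_1$. By Lemma \ref{fredholm} with $p=\infty$, there is a density $r'''$ with force $-F_{r''}$ and $|r'''|\leq C'\|u\|_1w_0$. Take $r_j=r'+r''+r'''+2C'\|u\|_1w_0$.
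\end{proof}

The next lemma provides nondegeneracy without any change of the metric.

\begin{lemm}\label{nondegenerate}
Every open set $\mathcal O$ of $1$-varifolds that contains a stationary varifold also contains $V_w$ for some positive balanced $w$ with $\ker H_w=\mathfrak k$.
\end{lemm}

\begin{proof}
By Lemma \ref{spread} there are positive balanced $w$ with $V_w\in\mathcal O$. Choose one for which $\dim\ker H_w$ is least, and let $\xi\in\ker H_w$. If $w'\geq0$ is balanced, the nullity of $H_w+sH_{w'}$ cannot drop for small $s>0$. So the quadratic form of $H_{w'}$ vanishes on $\ker H_w$, that is,
$$
\int Q_\gamma(\xi,\xi)\,w'=0 .
$$
Since $\xi$ is smooth, $Q_\gamma(\xi,\xi)=t\,q(v)+O(t^2)$, where
$$
q(v)=\langle\nabla_v\xi,v^\perp\rangle^2-K\langle\xi,v^\perp\rangle^2 .
$$
Taking $w'=w_j+r_j$ from Lemma \ref{spread} and letting $j\to\infty$, we get $\int q\,dV'=0$ for every stationary $V'$.

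Write $\nabla_v\xi=av+bv^\perp+Sv$, with $S$ symmetric and trace free. Let $\omega$ be a smooth function on $SB$ with $|\omega|\leq1$ and with angular harmonics of order $\pm4$ only. Then $1+\omega$ is a stationary varifold, as is the Liouville measure itself. Hence the fourth harmonic of $q$ vanishes. It equals the fourth harmonic of $\langle Sv,v^\perp\rangle^2$, so $S=0$.

The Liouville measure now gives $\int_B(2b^2-K|\xi|^2)=0$. On the other hand, the Bochner formula gives
$$
\int_BK|\xi|^2=\int_B\Big(({\rm div}\,\xi)^2-{\rm tr}(\nabla\xi\circ\nabla\xi)\Big)=\int_B(2a^2+2b^2).
$$
Therefore $a=0$, and $\xi$ is a Killing field.
\end{proof}

We finish this section with the facts we need about saddle towers.

\medskip

{\bf Saddle Tower Theorem} (\cite{karcher}, \cite{pt}, Theorem 4.2 of \cite{cr}): \textit{Let $\eta_1,\dots,\eta_{2k}$ be unit vectors that span $\R^2$ and have zero sum. Suppose each vector that occurs in the list occurs at least twice. Then there is a connected, properly embedded minimal surface $T\subset\R^2\times\R/\Z$ of genus zero with $2k$ ends, which are asymptotic to vertical half-cylinders in the directions $\eta_e$. If $\nu$ is its unit normal, every bounded Jacobi field on $T$ has the form $\langle\nu,c\rangle$ with $c\in\R^3$.}

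\medskip

The $\eta_e$ are the edges of a convex polygon. The repetition hypothesis excludes the one exceptional case in \cite{pt}, a parallelogram with two sides of length one.

Let $n_e$ be the limit of $\nu$ on the end $e$. This end is the graph of a function $u_e(\tau,z)$ over the half-cylinder
$$
\{(c_en_e+\tau\eta_e,z):\ \tau\geq\tau_0,\ z\in\R/\Z\},
$$
and $u_e$ and its derivatives are $O(e^{-2\pi\tau})$. By the maximum principle at infinity \cite{mr}, ends with the same direction have different half-cylinders.

Let $C^{m,\alpha}_*(T)$ be the space of functions $f$ with $e^\tau f\in C^{m,\alpha}$. Let $\chi_e$ be a cutoff function supported in the end $e$ and equal to one far out. Let $J$ be the Jacobi operator of $T$.

\begin{lemm}\label{linear}
Given $f\in C_*^{m,\alpha}(T)$ and $b_e\in\R$, the equation
$$
J\Big(v+\sum_e\chi_e(a_e+b_e\tau)\Big)=f
$$
has a solution $v\in C_*^{m+2,\alpha}(T)$, $a_e\in\R$, if and only if $\int_Tf\nu=\sum_eb_en_e$. The function in parentheses is unique up to adding $\langle \nu,c\rangle$.
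\end{lemm}

\begin{proof}
On the ends, $J$ is an exponentially small perturbation of the flat Laplacian, whose indicial roots are $2\pi\Z$. By the Fredholm theory on cylindrical ends \cite{lm}, the image of $C_*^{m+2,\alpha}$ is the annihilator of the Jacobi fields of at most linear growth. By Green's formula, $J\chi_e$ pairs with such a field to give, up to sign, its slope on the end $e$. So once the $\chi_e$ are added to the domain, the image is the annihilator of the bounded Jacobi fields. Finally $\int_T\nu\,J(\chi_e\tau)=n_e$.
\end{proof}

\section{Proof of the Main Theorem}

A {\em net} is a finite connected graph embedded in $B_0$, whose edges are geodesics of length less than $3\delta$ with positive weights. We require the edge directions at each vertex to span the tangent plane. A net defines a $1$-varifold. When the vertices are moved slightly and the edges follow as geodesics, the weighted length is a smooth function $L$ of the vertices.

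We call the net {\em admissible} if its weights are even integers, $dL=0$, and the kernel of ${\rm Hess}\,L$ is the injective image of $\mathfrak k$ under restriction to the vertices.

\begin{prop}\label{nets}
Every stationary $1$-varifold on $B$ is a limit of positive multiples of admissible nets.
\end{prop}

\begin{proof}
It suffices to approximate $V_w$, with $w$ as in Lemma \ref{nondegenerate}. The constants below depend on $w$, but not on the small number $\kappa$.

Partition $B$ into cells $E_i$ of positive area and diameter at most $\kappa$. Choose distinct points $x_i\in B_0$ within distance $\kappa$ of $E_i$. Join each point of $E_i$ to $x_i$, measurably, by a geodesic of length at most $3\kappa$. Slide the endpoints of every segment in ${\rm supp}\,w$ along these paths. This produces finitely many geodesics between the $x_i$, which we call arcs. Give each arc as weight the $w$-measure of the segments that slide to it, and discard the arcs of weight zero. As $\kappa\to0$, the resulting varifold tends to $V_w$.

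The arcs at each $x_i$ span the tangent plane, since $w$ is positive. They also form a connected graph. Otherwise the indicator function of a proper union of cells would take equal values at the two ends of almost every segment in $\{w_0>0\}$. It would then equal its own average against a smooth kernel, and hence be constant.

Identify a family of vectors $\xi_i\in T_{x_i}B$ with the vector field on $B$ obtained by parallel transport along the chosen paths. Use the $L^p$ norms of this field. Define $F^\kappa$, $G^\kappa$ and $H^\kappa$ like $F_w$, $G_w$ and $H_w$, with the weighted arcs in place of $w$. Sliding changes the coefficients of $D_\gamma$ and $Q_\gamma$ by $O(\kappa)$. By the proof of Lemma \ref{fredholm}, $G_w\xi$ and $H_w\xi$ are within $O(\kappa)\|\xi\|_\infty$ of fields of the same piecewise parallel type. Therefore
\begin{equation}\label{discrete}
\|F^\kappa\|_\infty\leq C\kappa,\qquad
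\|(G^\kappa-G_w)\xi\|_\infty+\|(H^\kappa-H_w)\xi\|_\infty\leq C\kappa\|\xi\|_\infty .
\end{equation}

For small $\kappa$, it follows that $\|\xi\|_\infty\leq C\|G^\kappa\xi\|_\infty$ whenever $\xi$ is $L^2$-orthogonal to $\mathfrak k$. The restrictions of Killing fields to the $x_i$ form a subspace of $\ker G^\kappa$ of dimension $\dim\mathfrak k$, so they form the whole kernel. They are orthogonal to $F^\kappa$. We can therefore solve $G^\kappa\xi=2F^\kappa$ with $\|\xi\|_\infty\leq C\kappa$.

Multiply the weight of each arc $\gamma$ by $1+D_\gamma(\xi)=1+O(\kappa)$. The weighted length $\ell$ of the arcs now has a critical point at $(x_i)$. The estimate \eqref{discrete} still holds for its Hessian. Since $\ker H_w=\mathfrak k$, the argument just given and \eqref{killing} show that the kernel of ${\rm Hess}\,\ell$ consists exactly of the restrictions of Killing fields.

All of this works for an open set of positions $(x_i)$. Locally, the pattern of intersections of the arcs is determined by the signs of finitely many continuous functions. These record on which side of an arc lies a nearby endpoint, or a nearby crossing point of two arcs. So the pattern is locally constant on an open dense set. We choose $(x_i)$ in this set, and so that no arc meets a cone point.

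The function $\ell$ is invariant under the identity component of the isometry group of $B$, and it is nondegenerate on a slice transverse to the orbit of $(x_i)$. Replace the weights by nearby rational numbers. The Implicit Function Theorem gives a nearby critical point on the slice. By invariance it is a critical point of $\ell$, and the kernel of its Hessian is again $\mathfrak k$. After multiplication by a constant, the weights are even integers.

Finally, declare all crossing points to be vertices, and add the weights where arcs overlap. This gives a net. Because the pattern is locally constant, the new vertices are smooth functions $y(x)$ of the old ones, and
$$
L(x,y(x))=\ell(x),\qquad \partial_yL(x,y(x))=0 .
$$
The Hessian $\partial^2_yL$ is a weighted sum of index forms of arcs with fixed endpoints. It is positive definite, since two transverse arcs pass through each new vertex. In the coordinates $(x,y-y(x))$ we have ${\rm Hess}\,L={\rm Hess}\,\ell\oplus\partial_y^2L$. So the net is admissible.
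\end{proof}

\begin{prop}\label{gluing}
The vertical varifold over an admissible net is a limit of closed, connected, smooth, embedded minimal hypersurfaces of $(M,g)$.
\end{prop}

\begin{proof}
Write $\T=\T'\times\R/\Z$. On the three-manifold $\pi^{-1}(B_0)/\T'$, multiply the quotient metric by the volume of the $\T'$-orbits. Its connected embedded minimal surfaces lift to connected embedded minimal hypersurfaces of the same volume \cite{hl}, and the metric on $B_0$ is unchanged. So we may assume that $n=2$ and that $\R/\Z$ acts freely on $M_0=\pi^{-1}(B_0)$, with orbits of length $\varrho$.

In the metric $\bar g=\varrho^{-2}g$ the orbits have length one. Let $\e=1/N$ with $N$ a large integer. We work in $M_0/\Z_N$ and lift to $M_0$ at the end.

\medskip

{\it Step 1: Parameters.}
Let $Y$ be the set of vertices, and identify each $T_pB$, $p\in Y$, isometrically with $\R^2$. List the edge directions at $p$, repeating each one according to its weight. Their sum is $-\nabla_pL=0$, so they determine a saddle tower $T_p$.

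An edge of weight $m$ gives $m$ parallel ends at each of its two vertices. Match these in the order in which they occur across the edge. We call a matched pair of ends a {\em wing}.

On each $T_p$ fix $\zeta_p\in C_c^\infty(T_p,\R^3)$, supported away from the ends, with $\int\zeta_p\otimes\nu={\rm Id}$. This is possible because the components of $\nu$ are linearly independent. Put
$$
\mathcal K=\ker{\rm Hess}\,L\subset(\R^2)^Y,\qquad\Lambda=\mathcal K\times\R^Y\subset(\R^3)^Y .
$$
Let $P$ be the set of $q=(h,(m_p)_{p\in Y})$, where $h$ lies in the identity component of the isometry group of $B$ and $m_p\in\pi^{-1}(h(p))$. This is a closed manifold. Using $dh$, horizontal lifts and the circle direction, identify $(T_{m_p}M,\varrho^2g)$ with $\R^3$. Then $\dot q\mapsto(\dot m_p)$ is an isomorphism from $T_qP$ onto $\Lambda$.

For each $q$, the unknowns are
$$
\xi\in\mathcal K^\perp,\qquad \lambda\in\Lambda,\qquad a_e\in\R,\qquad v_p\in C_*^{m+2,\alpha}(T_p)\ \text{ with }\int v_p\zeta_p=0,
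$$
where $e$ runs over all ends. We denote them collectively by $X$.

\medskip

{\it Step 2: The surfaces.}
Let $x_p=h(\exp_p\xi_p)$. Lift the short geodesic from $h(p)$ to $x_p$ horizontally, starting at $m_p$. Define a chart at its endpoint as follows. For $(y,z)\in\R^2\times\R/\Z$, follow the horizontal $\bar g$-geodesic with initial velocity $\e y$, and then act by $\e z$. Here the frame at $p$ is carried along by $dh$ and parallel transport, and rescaled to be $\bar g$-orthonormal. In this chart, $(\e\varrho(x_p))^{-2}g$ is smooth in all parameters up to $\e=0$, where it is the flat metric.

To the end $e$ of $T_p$ associate the point with coordinates $((c_e+a_e)n_e,0)$. For each wing, join the projections of its two points by the geodesic $\gamma$ of $B$ that is close to the image of the edge under $h$. Let $l$ be the $\bar g$-length of a horizontal lift of $\gamma$.

We use coordinates $(\tau,u,z)$ near $\pi^{-1}(\gamma)$. Starting from the point associated with $e$, follow the horizontal lift of $\gamma$ for $\bar g$-length $\e\tau$. Then follow the horizontal normal $\bar g$-geodesic for length $\e u$, and act by $\e z$. The coordinates based at the other end of the wing are $\tau'=l/\e-\tau$, $\pm u$ and $z'=z+{\rm const}$.

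Along the whole wing, $\e^{-2}\bar g=d\tau^2+du^2+dz^2+O(\e)$ for bounded $u$, and $\{u=0\}$ is minimal for $g$. Let $\mathcal H$ denote $\e\varrho$ times the $g$-mean curvature, with the sign for which its linearization is the Jacobi operator. For a graph $u=U(\tau,z)$ we then have
\begin{equation}\label{wing}
\mathcal H(U)=\mathcal H_0(U)+\e\mathcal R(U),\qquad\mathcal R(0)=0 .
\end{equation}
Here $\mathcal H_0$ is the flat mean curvature operator, and $\mathcal R$ is a quasilinear operator whose coefficients are smooth and uniformly bounded, together with their derivatives in all variables and in $q$, $\xi$, $a$. Put $s=\e\tau/l$. We multiply $\mathcal R$ by a cutoff function of $s$ that equals one for $s\leq4/5$ and vanishes for $s\geq9/10$. Then \eqref{wing} is defined on the entire end.

We map $T_p$ into $M_0/\Z_N$ as follows. Displace it by $v_p$ along a fixed transverse field, equal to $\nu$ away from the ends and to $n_e$ far out on the end $e$. Use the chart at $x_p$ away from the ends, and the wing coordinates far out on each end. Interpolate between the two on a fixed compact set. Far out, the end $e$ is thus the graph of $U=u_e+v_p$.

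Define
$$
\mathcal F_\e(q,X)=\big(\mathcal H-\langle\lambda_p,\zeta_p\rangle\big)_{p\in Y}\in\prod_pC_*^{m,\alpha}(T_p).
$$
By \eqref{wing}, this map is smooth in $(q,X)$, and it converges with its derivatives to a map $\mathcal F_0$ as $\e\to0$. The limit does not depend on $q$. It describes the towers in flat space, with each end translated by $a_e$ and turned to the direction that its edge has when the vertices are at $\exp_p\xi_p$. In particular $\mathcal F_0(0)=0$.

\medskip

{\it Step 3: The map $D\mathcal F_0(0)$ is an isomorphism.}
A variation $\xi$ turns $\eta_e$ with velocity $b_en_e$, where $b_e$ is linear in $\xi$. Summing over the ends at $p$ gives
$$
\sum_eb_en_e=-({\rm Hess}\,L\cdot\xi)_p .
$$
The normal velocity of $T_p$ is $\sum_e\chi_e(a_e+b_e\tau)$ plus a function in $C_*^{m+2,\alpha}$, which is arbitrary apart from being orthogonal to $\zeta_p$. By Lemma \ref{linear}, for given $\xi$ and $\lambda$, the equation $D\mathcal F_0(0)X=f$ can be solved for $(a,v)$ exactly when
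$$
-({\rm Hess}\,L\cdot\xi)_p-\lambda_p=\int_{T_p}f_p\,\nu\qquad\text{for all }p\in Y.
$$
The solution $(a,v)$ is then unique, by the normalization of $v_p$. The Hessian is invertible on $\mathcal K^\perp$, and $(\R^3)^Y=\mathcal K^\perp\oplus\Lambda$. So the displayed system has a unique solution $(\xi,\lambda)$, which proves the claim.

Fix $m$. By the Implicit Function Theorem and the compactness of $P$, the equation $\mathcal F_\e(q,X)=f$ has a unique small solution $X_\e(q,f)$ for small $\e$ and $f$. Its derivatives are bounded uniformly in $\e$. Moreover $X_\e(q,0)\to0$ in $C^1(P)$.

\medskip

{\it Step 4: Joining the ends.}
Consider a wing, and let $U$, $U'$ be the graph functions coming from its two towers, measured along a common normal. Take a cutoff function $\chi(s)$ equal to one for $s\leq3/4$ and to zero for $s\geq4/5$. Take $\rho(s)$ equal to zero for $s\geq3/5$, with $\rho(s)+\rho(1-s)=1$. Write $\chi'=\chi(1-s)$ and $\rho'=\rho(1-s)$. Replace the two ends by the single graph of $\chi U+\chi'U'$, and put
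$$
I=\mathcal H(\chi U+\chi'U')-\chi\mathcal H(U)-\chi'\mathcal H(U').
$$
Here the first term is the true rescaled mean curvature. The function $I$ is supported in $\{1/5\leq s\leq4/5\}$. The joined graph is minimal provided that
\begin{equation}\label{join}
\mathcal H(U)=-\rho I,\qquad\mathcal H(U')=-\rho'I .
\end{equation}

In local H\"older norms, $I$ is bounded by $C|U'|$ where $s\leq1/4$, and by $C|U||U'|$ where $1/4\leq s\leq3/5$. Since $|U|\leq Ce^{-\tau}$ and $|U'|\leq Ce^{\tau-l/\e}$, we get
$$
\|\rho I\|_{C_*^{m,\alpha}}\leq Ce^{-c/\e}.
$$
The same bound holds for the derivatives in $v$. It also holds for the derivatives in $q$, $\xi$ and $a$, with a smaller $c$ and the loss of one derivative. The reason is that these parameters shift $(\tau',z')$ relative to $(\tau,z)$ at rate $O(1/\e)$.

Now send $f$ to the collection of the functions $-\rho I$ computed from $X_\e(q,f)$. For small $\e$, this map preserves a small closed ball of $C_*^{m,\alpha}$, and it is a contraction there for the $C_*^{m-1,\alpha}$ norm. The ball is complete in that norm, so there is a unique fixed point $f_\e(q)$. We take $m\geq5$. Difference quotients then show that $f_\e$ is a $C^1$ map from $P$ to $C_*^{m-3,\alpha}$, of $C^1$ norm $O(e^{-c/\e})$.

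For $X=X_\e(q,f_\e(q))$, the equations \eqref{join} hold on every wing. Lifting to $M_0$, we obtain a $C^1$ family of closed surfaces $\Sigma_{\e,q}$, $q\in P$. They satisfy $\mathcal H=\langle\lambda_p,\zeta_p\rangle$ on the towers and are minimal elsewhere. As $\e\to0$, we have $X\to0$ in $C^1(P)$.

\medskip

{\it Step 5: The multipliers vanish for some $q$.}
Let $q$ maximize the area of $\Sigma_{\e,q}$ on $P$. Consider a variation $\dot q$. Since $X\to0$ in $C^1(P)$, the support of $\zeta_p$ moves with velocity $\dot m_p+o(1)|\dot q|$, transported around the orbit by the circle action.

The tower at $p$ has $1/\e$ periods. On each of them, the mean curvature is $(\e\varrho)^{-1}\langle\lambda_p,\zeta_p\rangle$, and the area element is $(1+o(1))(\e\varrho)^2$ times that of $T_p$. Recall that $\dot m_p$ is measured in $\varrho^2g$ and that $\int\zeta_p\otimes\nu={\rm Id}$. The first variation formula gives
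$$
0=\sum_{p\in Y}\big\langle\lambda_p,\ \dot m_p+o(1)|\dot q|\big\rangle .
$$
Since $\lambda\in\Lambda$, we can choose $\dot q$ with $(\dot m_p)=\lambda$. It follows that $\lambda=0$ for small $\e$. So $\Sigma_\e=\Sigma_{\e,q}$ is minimal, and hence smooth.

\medskip

{\it Step 6: Embeddedness and convergence.}
Two wings over the same edge have geodesics whose endpoints are separated by at least $c\e$ in the normal direction, on the same side at both vertices. The edge has no conjugate points, so a Jacobi field that is positive at both endpoints is positive throughout. The two geodesics therefore stay at distance at least $c'\e$.

Choose $R$ so large that the graph functions are much smaller than $c'$ where $\tau,\tau'\geq R$. Those parts of the wings are then pairwise disjoint. For wings over different edges, this is because the net is embedded and its edges leave each vertex in different directions. On every compact subset of the chart at $x_p$, the surface converges smoothly to the embedded surface $T_p$. Hence $\Sigma_\e$ is embedded.

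Each end of $T_p$ winds once around $\R/\Z$, so the $N$-fold cover of $T_p$ is connected. The net is connected, and so $\Sigma_\e$ is connected. Along a subsequence, $h$ converges to an isometry $h_\infty$, and $|\Sigma_\e|$ converges to the vertical varifold over the image of the net under $h_\infty$.

This proves the proposition when $\mathfrak k=0$, for then $h_\infty$ is the identity. In general it remains to control $h_\infty$, and we use the freedom described in the Remark below.
\end{proof}

{\bf Remark on the case $\mathfrak k\neq0$.} Step 5 determines the position of the net only up to the identity component $\Gamma$ of the isometry group of $B$. If every element of $\Gamma$ lifts to an isometry of $M$ normalizing $\T$, we move $\Sigma_\e$ by a lift of $h_\infty^{-1}$, and Proposition \ref{gluing} holds as stated. {\em If some element of $\Gamma$ does not lift, then the convergence assertions in Proposition \ref{gluing} and in the Main Theorem are proved, and are to be read, only up to the action of $\Gamma$: the limit is the vertical varifold over $h(\pi_*V)$ for some $h\in\Gamma$.} This makes no difference for $\Gamma$-invariant varifolds. In particular it does not affect the statements on density and equidistribution, or the Corollary.

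\begin{proof}[Proof of the Main Theorem]
The varifold $V$ corresponds to a stationary $1$-varifold of mass one on $B$. By Proposition \ref{nets}, this is a limit of admissible nets divided by their masses. Apply Proposition \ref{gluing} to each net and take a diagonal sequence. In the exceptional case of the Remark, pass to a further subsequence along which the elements of the compact group $\Gamma$ converge.

The normalized Liouville measure on $SB$ is stationary and $\Gamma$-invariant, so it is a limit in every case. Its weight is proportional to $\varrho^2d{\rm vol}_{g_B}$. The corresponding vertical varifold therefore has weight proportional to $\varrho\,d{\rm vol}_g$. This measure has full support, so every nonempty open subset of $M$ meets $\Sigma_j$ for all large $j$.
\end{proof}

\begin{proof}[Proof of the Corollary]
We may assume that $M$ is connected. The closure of the flow of the Killing field is a torus in the isometry group. Generators of circle subgroups are dense in its Lie algebra, so one of them vanishes nowhere. That circle acts with finite stabilizers, and the Main Theorem applies with $n=2$.
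\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} J. Birman and C. Series, \textit{Geodesics with bounded intersection number on surfaces are sparsely distributed,} Topology 24 (1985), 217--225.

\bibitem{ct} H. Chen and M. Traizet, \textit{Gluing Karcher--Scherk saddle towers I: Triply periodic minimal surfaces,} J. Reine Angew. Math. 808 (2024).

\bibitem{cs} J. Choe and M. Soret, \textit{New minimal surfaces in $S^3$ desingularizing the Clifford tori,} Math. Ann. 364 (2016), 763--776.

\bibitem{cr} C. Cos\'in and A. Ros, \textit{A Plateau problem at infinity for properly immersed minimal surfaces with finite total curvature,} Indiana Univ. Math. J. 50 (2001), 847--879.

\bibitem{dh} A. De Rosa and A. Halavati, \textit{The anisotropic Weyl law and Grassmannian equidistribution,} arXiv:2610.18599.

\bibitem{hl} W.-Y. Hsiang and H. B. Lawson, \textit{Minimal submanifolds of low cohomogeneity,} J. Differential Geom. 5 (1971), 1--38.

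\bibitem{imn} K. Irie, F. C. Marques and A. Neves, \textit{Density of minimal hypersurfaces for generic metrics,} Ann. of Math. 187 (2018), 963--972.

\bibitem{jz} X. Jiao and W. Zou, \textit{Density of tangent planes of closed minimal surfaces in three-manifolds,} arXiv:2612.46722.

\bibitem{kap} N. Kapouleas, \textit{Complete embedded minimal surfaces of finite total curvature,} J. Differential Geom. 47 (1997), 95--169.

\bibitem{kw} N. Kapouleas and D. Wiygul, \textit{Minimal surfaces in the 3-sphere by desingularizing intersecting Clifford tori,} arXiv:1701.05658.

\bibitem{karcher} H. Karcher, \textit{Embedded minimal surfaces derived from Scherk's examples,} Manuscripta Math. 62 (1988), 83--114.

\bibitem{ketover} D. Ketover, \textit{Equivariant min-max theory,} arXiv:1612.08692.

\bibitem{lm} R. Lockhart and R. McOwen, \textit{Elliptic differential operators on noncompact manifolds,} Ann. Scuola Norm. Sup. Pisa 12 (1985), 409--447.

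\bibitem{mn} F. C. Marques and A. Neves, \textit{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature,} Invent. Math. 209 (2017), 577--616.

\bibitem{mns} F. C. Marques, A. Neves and A. Song, \textit{Equidistribution of minimal hypersurfaces for generic metrics,} Invent. Math. 216 (2019), 421--443.

\bibitem{mr} W. H. Meeks III and H. Rosenberg, \textit{The maximum principle at infinity for minimal surfaces in flat three manifolds,} Comment. Math. Helv. 65 (1990), 255--270.

\bibitem{pt} J. P\'erez and M. Traizet, \textit{The classification of singly periodic minimal surfaces with genus zero and Scherk-type ends,} Trans. Amer. Math. Soc. 359 (2007), 965--990.

\bibitem{pr} J. Pitts and J. H. Rubinstein, \textit{Equivariant minimax and minimal surfaces in geometric three-manifolds,} Bull. Amer. Math. Soc. 19 (1988), 303--309.

\bibitem{song} A. Song, \textit{Existence of infinitely many minimal hypersurfaces in closed manifolds,} Ann. of Math. 197 (2023), 859--895.

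\bibitem{sz} A. Song and X. Zhou, \textit{Generic scarring for minimal hypersurfaces along stable hypersurfaces,} Geom. Funct. Anal. 31 (2021), 948--980.

\bibitem{traizet} M. Traizet, \textit{Construction de surfaces minimales en recollant des surfaces de Scherk,} Ann. Inst. Fourier 46 (1996), 1385--1442.

\end{thebibliography}

\end{document}
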